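\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\U{{\mathcal U}}
\def\g{{\mathfrak g}}
\def\e{\varepsilon}
\def\id{{\rm id}}
\def\pr{\noindent{\bf Proof: }}
\def\bs{\hfill$\blacksquare$\medskip}

\title{Open sets of singularities and differential transcendence of the Poincar\'e mapping for a polynomial Abel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi$ be the germ at the origin of the Poincar\'e mapping $y(a)\mapsto y(b)$ of a polynomial Abel equation $y'=p(x)y^2+q(x)y^3$. We show that for $p,q$ in general position the singular points of the analytic continuation of $\phi$ fill an open set, once the interval is long or $q$ is small. For small $q$ they fill any prescribed compact set which avoids finitely many points. Thus Loray's countability conjecture fails on open sets of Abel equations, for the Poincar\'e mapping itself. We also prove, with no smallness assumption, that the Poincar\'e mapping of a very general polynomial Abel equation of degree at least two satisfies no algebraic differential equation.
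\end{abstract}

\section{Introduction.}

This paper is concerned with the global nature of the Poincar\'e mapping of the Abel equation
\begin{equation}\label{abel}
y'=p(x)y^2+q(x)y^3,
\end{equation}
where $p,q$ are complex polynomials. For $a,b\in\C$, the correspondence $y(a)\mapsto y(b)$ on small solutions is a holomorphic germ $\phi$ at $0$, independent of the path from $a$ to $b$. By a {\it branch} of $\phi$ we always mean an analytic continuation of this germ.

Two classical problems are stated in terms of $\phi$. Pugh's problem asks for a bound on the number of its real fixed points, and the center problem asks when it is the identity (see \cite{BRY,Ga,GGS}). Bautin's method controls the fixed points only inside the disk of convergence. To get beyond that disk, Fran\c coise, Roytvarf and Yomdin \cite{FRY} raised the problem of describing the analytic continuation of $\phi$ and its singularities. They showed how to continue $\phi$ by deforming the path of integration, described its square root branch points, and worked out an integrable model.

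The natural expectation, going back to Painlev\'e and stated as a conjecture by Loray \cite{Lor}, was that a holonomy mapping of an algebraic differential equation has only countably many singular points. Calsamiglia, Deroin, Frankel and Guillot \cite{CDFG} disproved this general conjecture; see also \cite{AH}. Their counterexamples are holonomies of Riccati foliations, or holonomies of generic foliations of the projective plane between curves chosen for the purpose. For $\phi$ there is no such freedom, since the two transversals and the initial germ are all prescribed. We show that the conjecture nevertheless fails for $\phi$, under explicit conditions of general position.

\begin{definition}
A point $y^*\in\C$ is a point of indeterminacy of $\phi$ if there is a path $\sigma:[0,1]\to\C$ of finite length from $0$ to $y^*$ such that $\phi$ continues holomorphically along $\sigma([0,1))$ and stays bounded, but $\phi(\sigma(t))$ has no limit as $t\to1$.
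\end{definition}

\begin{theorem}\label{long}
Let $\deg p=\deg q=d\ge2$, and let the arithmetic mean of the zeroes of $p$ differ from that of the zeroes of $q$. For every $a\in\C$ and every compact $K\subset\C\setminus\{0\}$ there is $b_0$ such that for $|b|\ge b_0$ every point of $b^{-d-1}K$ is a point of indeterminacy of $\phi$.
\end{theorem}

For fixed endpoints we consider the pencil
\begin{equation}\label{pencil}
y'=p(x)y^2+\e q(x)y^3 .
\end{equation}
Let $P$ be a primitive of $p$. We assume the following.

\medskip
\noindent{\bf (A)} We have $\deg p\ge1$, $\deg q\ge3$, and the zeroes $s$ of $q$ are simple. The values $P(s)$ are pairwise distinct and are not critical values of $P$. The numbers $\kappa_s=q'(s)/p(s)^2$ are pairwise distinct.

\noindent{\bf (B)} The value $P(b)$ is not a critical value of $P$, and $P(b)\ne P(a)$.
\medskip

Call an angle $\theta$ {\it exceptional} if the set $\{e^{i\theta}\kappa_s\}$ is symmetric in the imaginary axis. Modulo $2\pi$ there are finitely many such angles.

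\begin{theorem}\label{small}
Assume (A) and (B), and let $\theta$ be non-exceptional. Let $K\subset\C\setminus\{0\}$ be a compact set on which $P(a)+1/y$ omits the critical values of $P$. If $\e\neq0$ is small enough and $\arg\e$ is close enough to $\theta$, then every point of $K$ is a point of indeterminacy of the Poincar\'e mapping of (\ref{pencil}). This holds uniformly for all $p,q,a,b$ near the given ones, the degrees being fixed.
\end{theorem}

For example, take $y'=2xy^2+\e(x-2)(x-3)(x-4)y^3$ on $[0,1]$. For small real $\e\ne0$, the points of indeterminacy cover any given annulus $1/R\le|y|\le R$. In contrast, each coefficient of the expansion of $\phi$ in $\e$ is an iterated integral with finitely many singular points (compare \cite{Ga}).

Khovanskii \cite{Kh} proved that the class of functions with countably many singular points is closed under arithmetic operations, composition, differentiation, integration, and the solution of algebraic and linear differential equations. So in both theorems $\phi$ cannot be obtained from meromorphic functions by these operations. Nonlinear differential equations are excluded by the next result, which needs no smallness assumption. Recall that $\phi$ is {\it differentially transcendental} if no nonzero polynomial vanishes on $(y,\phi,\phi',\dots,\phi^{(m)})$, for any $m$.

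\begin{theorem}\label{trans}
The germ $\phi$ is differentially transcendental in each of the following cases.
\begin{itemize}
\item[1.] For $p,q,a$ as in Theorem \ref{long} and all $b$ outside a countable set.
\item[2.] For (\ref{pencil}) under (A) and (B), and all $\e$ outside a countable set.
\item[3.] For all equations (\ref{abel}) on $[0,1]$ with $\deg p\le d_1$, $\deg q\le d_2$, outside a countable union of proper algebraic subvarieties defined over $\mathbb Q$. Here either $d_1,d_2\ge2$, or $d_1\ge1$ and $d_2\ge3$.
\end{itemize}
\end{theorem}

We shall also see that in Theorems \ref{long} and \ref{small}, if $K$ avoids a further finite set, the points of indeterminacy found there are limits of isolated fixed points of branches of $\phi$.

These results have limits. The singular points are reached through infinitely many sheets, and we do not claim that $\phi$ has a natural boundary. We do not know whether the singular set has interior points for a generic equation on every interval. Nothing here bounds the number of real periodic solutions.

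Several ideas in the proofs have known sources. Singularities are produced from infinite words in contracting monodromy in \cite{CDFG}. Flows appear as limits of holonomy words in the works of Nakai \cite{Na} and of Loray and Rebelo \cite{LR}. Identity (\ref{wr}) belongs to the theory of identities of Lie algebras of vector fields \cite{Ra}. Linearization is a standard tool for differential transcendence in complex dynamics \cite{BB}. The new point is that the monodromy of $\phi^{-1}$ around $y(b)=\infty$, taken on different sheets, generates essentially all holomorphic flows, in such a way that the resulting long words are still branches of $\phi^{-1}$.

Section 2 computes this monodromy. Section 3 passes from words to flows, and Section 4 derives the properties of $\phi$ from the density of these flows. Sections 5 and 6 establish the density in the two situations above.

\section{The Abel equation with a small parameter}

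To obtain uniform statements we work with a sequence of equations
\begin{equation}\label{seq}
y'=P_\nu'(x)y^2+\e_\nu q_\nu(x)y^3
\end{equation}
with endpoints $a_\nu,b_\nu$ and Poincar\'e mappings $\phi_\nu$. We assume that $0\ne\e_\nu\to0$ and $(P_\nu,q_\nu,a_\nu,b_\nu)\to(P,q,a,b)$. The degrees of the $q_\nu$ are bounded, and $\deg P_\nu=\deg P=n$. The limit is assumed to satisfy (B). We usually omit the index $\nu$ from the mappings constructed below.

The substitution $z=P_\nu(x)+1/y$ turns (\ref{seq}) into
\begin{equation}\label{z}
\frac{dz}{dx}=\frac{\e_\nu q_\nu(x)}{P_\nu(x)-z}.
\end{equation}
We denote by $w$ the value of $z$ at $b_\nu$, and by $\Psi(w)$ its value at $a_\nu$. The germ $\Psi$ at $w=\infty$ is thus $\phi_\nu^{-1}$ in the new coordinates.

Let a path $\gamma$ avoid $P^{-1}(z_0)$. For large $\nu$, the transport of solutions of (\ref{z}) along $\gamma$ is a locally biholomorphic mapping on a fixed disk around $z_0$, and
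\begin{equation}\label{T}
T_\gamma(z)=z+\e_\nu\int_\gamma\frac{q_\nu(x)\,dx}{P_\nu(x)-z}+O(\e_\nu^2).
\end{equation}
Two paths which are homotopic in $\C\setminus P^{-1}(z_0)$ give the same mapping near $z_0$ for large $\nu$. Endpoints $a,b$ of paths are tacitly moved to $a_\nu,b_\nu$ along short segments.

\subsection{The monodromy mappings}

Let $\Omega$ be the complement in $\C$ of $P(a)$ and the critical values of $P$, and let $z:\U\to\Omega$ be its universal covering. The roots $x_1,\dots,x_n$ of $P(x)=z$ are holomorphic functions on $\U$. Put $B=z^{-1}(P(b))\subset\U$. At each point of $B$ exactly one root $x_j$ equals $b$, and we call $j$ the {\it type} of the point.

Fix a relatively compact simply connected domain $D\subset\U$ containing points $\zeta_1,\dots,\zeta_n\in B$ of types $1,\dots,n$. Fix $o\in D\setminus B$. Let $\alpha_j$ be a loop in $D\setminus B$ which goes from $o$ to a small circle around $\zeta_j$, follows it clockwise, and returns the same way.

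As $w$ moves in $\Omega\setminus\{P(b)\}$, the roots of $P(x)=w$ stay distinct and avoid $a$ and $b$. Hence a path from $b$ to $a$ can be deformed so as to keep avoiding them. Along any fixed path of $w$ and for large $\nu$, the transports along the deformed paths give the analytic continuation of $\Psi$, as in \cite[Theorem 3.1]{FRY}. By (\ref{T}), this continuation stays $O(\e_\nu)$-close to the identity.

Continue $\Psi$ in this way from $\infty$ to $z(o)$. The result is the transport along a certain path $\delta$ from $b$ to $a$. We lift it to a germ $S:(\U,o)\to\U$ close to the identity.

Deformation along $\alpha_j$ replaces $\delta$ by $\delta$ followed by a loop $\ell_j$ based at $a$. The groups $\pi_1(\C\setminus P^{-1}(z),a)$ form a local system on all of $\U$, {\it including $B$}. Since $\U$ is simply connected, the class $\ell_j$ is defined at every point of $\U$. For large $\nu$, the transports along $\ell_j^{\pm1}$ therefore give single-valued holomorphic mappings $g_j^{\pm1}:D\to\U$ close to the identity.

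\begin{lemma}\label{mono}
For large $\nu$, continuation along $\alpha_j^{\pm1}$ transforms $S$ into $g_j^{\pm1}\circ S$. Uniformly on $D$,
\begin{equation}\label{g}
z\circ g_j^{\pm1}=z\pm2\pi i\,\e_\nu\,\frac{q_\nu(x_{j,\nu})}{P_\nu'(x_{j,\nu})}+O(\e_\nu^2),
\end{equation}
where $x_{j,\nu}$ is the root of $P_\nu(x)=z$ close to $x_j$.
\end{lemma}

\pr The class $\ell_j$ has no monodromy on $\U$. So $\alpha_j^{\pm1}$ takes $\delta$ to $\delta\ell_j^{\pm1}$, which is the first assertion.

During the deformation, $\int_\delta dx/(x-x_k)$ is a continuous branch of $\log\frac{a-x_k}{b-x_k}$. The numerator has no zeroes on $\U$. The denominator has a simple zero at $\zeta_j$ if $k=j$, and does not vanish there otherwise. Hence $\ell_j$ has winding number $1$ around $x_j$ and $0$ around the other roots. Now (\ref{g}) follows from (\ref{T}) by the residue theorem. \bs

\subsection{Words and branches}

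A {\it word} is a composition $W=h_1\circ\dots\circ h_N$ of letters $g_j^{\pm1}$. Its {\it subwords} are the compositions $h_k\circ\dots\circ h_l$, and those with $k=1$ are called {\it initial}. A word is {\it defined} on a subset of $D$ if all successive images of this subset lie in $D$. We write $\alpha_W$ for the path which runs through the loops $\alpha_j^{\pm1}$ corresponding to $h_1,\dots,h_N$, in this order.

\begin{lemma}\label{word}
Let $A\subset D$ be a fixed open set containing the loops $\alpha_j$. For large $\nu$ the following holds for words of any length. If all initial subwords of $W$ are defined on $A$, then $S$ continues along $\alpha_W$, with nonvanishing derivative, to $W\circ S$. On the $l$-th loop its values lie in $h_1\circ\dots\circ h_{l-1}(A)$.
\end{lemma}

\pr Take $\nu$ so large that the continuations of $S$ along the $2n$ loops $\alpha_j^{\pm1}$ have values in $A$. Suppose that after $l-1$ loops we have the germ $H\circ S$, where $H=h_1\circ\dots\circ h_{l-1}$. As $H$ is single-valued and locally biholomorphic on $A$, we continue $H\circ S$ along the next loop by continuing $S$. By Lemma \ref{mono} we arrive at $H\circ h_l\circ S$. \bs

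It is therefore not enough to control the word $W$ alone. We must control all its subwords on one fixed domain.

\section{Approximation of flows by words}

We identify $D$ conformally with the unit disk, with coordinate $\xi$, and write $D_r=\{|\xi|<r\}$. A vector field $V(\xi)\partial_\xi$ is identified with its coefficient. Density of vector fields refers to uniform convergence on compact subsets of $D$.

\begin{definition}
A holomorphic vector field $V$ on $D$ is attainable if the following holds for each choice of sign, each compact $E\subset D$ and each $\eta>0$. For all large $\nu$ there are $t\in(0,\eta)$ and a word $W$, all of whose subwords $U$ are defined on $E$, such that on $E$
$$|W-(\id\pm tV)|\le\eta t,\qquad |U-\id|\le\eta .$$
\end{definition}

\begin{lemma}\label{flow}
Let $V$ be attainable, and let its flow $e^{\tau V}$, $0\le\tau\le T$, be defined on a compact $E\subset D$. For each $\eta>0$ and all large $\nu$, there is a word which is $\eta$-close to $e^{TV}$ on $E$, and each subword of which is defined on $E$ and $\eta$-close there to $e^{\tau V}$ for some $\tau\in[0,T]$.
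\end{lemma}

\pr Apply the definition to a compact neighborhood of the trajectories of $E$, with a small $\eta'$. Take the word $W^N$, where $N=\lfloor T/t\rfloor$. The iterates $W^k$ form an Euler scheme for $V$ with step $t<\eta'$ and an additional error of at most $\eta't$ per step. So $W^k=e^{ktV}+O(\eta')$ on a neighborhood of $E$, uniformly for $k\le N$. Every subword of $W^N$ has the form $U\circ W^k\circ U'$, where $U,U'$ are subwords of $W$ or are empty. Hence it too equals $e^{ktV}+O(\eta')$ on $E$. \bs

\begin{lemma}\label{lie}
The attainable fields form a real Lie algebra.
\end{lemma}

\pr Real multiples are obtained by rescaling $t$. Let $V_1,V_2$ be attainable. On compact sets, $e^{tV_1}\circ e^{tV_2}=\id+t(V_1+V_2)+O(t^2)$. The commutator of $e^{\sqrt tV_1}$ and $e^{\sqrt tV_2}$, taken in a suitable order, is $\id\pm t[V_1,V_2]+O(t^{3/2})$.

Fix a small $t$. Using Lemma \ref{flow} on a compact neighborhood of $E$, replace each of these flows by a word, with accuracy $t^2$. A subword of the resulting word is a composition of at most four mappings, each $O(\sqrt t)$-close to the identity. So both required inequalities hold when $t$ is small. \bs

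We shall use the next lemma twice. For vector fields $u_k(t)\partial_t$, $k=1,2,3$, let $\Delta(u_1,u_2,u_3)$ be the Wronskian of their coefficients.

\begin{lemma}\label{wronsk}
For meromorphic vector fields on a connected Riemann surface,
\begin{equation}\label{wr}
\sum_{\sigma\in S_3}{\rm sgn}(\sigma)\,[u_{\sigma(1)},[u_{\sigma(2)},[u_{\sigma(3)},u]]]=-2\Delta(u_1,u_2,u_3)\,u .
\end{equation}
Suppose that the complex span of a real Lie algebra $\g$ of such fields has dimension at least $4$. Then $F\g\subset\g$ for some nonconstant meromorphic function $F$. In particular, this span is infinite-dimensional.
\end{lemma}

\pr Each term on the left of (\ref{wr}) contains three differentiations in total. By alternation, only those terms survive in which $u_1,u_2,u_3$ are differentiated distinct numbers of times, that is, $0$, $1$ and $2$ times. So the left side is a constant multiple of $\Delta u$. The fields $\partial_t,\ t\partial_t,\ t^2\partial_t$ give the constant $-2$.

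Thus $\Delta$ is a globally defined function, and $\Delta\g\subset\g$ for $u_k\in\g$. Suppose that all these Wronskians are constant. Choose $u_1,u_2,u_3\in\g$ independent over $\C$, so that $\Delta(u_1,u_2,u_3)\ne0$. For each $u\in\g$ there is $c\in\C$ with $\Delta(u_1,u_2,u-cu_3)=0$. Then $u$ lies in the span of $u_1,u_2,u_3$, contrary to the assumption. \bs

\section{Singularities of the Poincar\'e mapping}

\begin{theorem}\label{main}
Assume that the attainable fields are dense among the holomorphic vector fields on $D$. Let $\zeta^*\in D$, let $z_\nu\to z(\zeta^*)$, and put $y_\nu=1/(z_\nu-P_\nu(a_\nu))$. Then for all large $\nu$:
\begin{itemize}
\item[1.] The point $y_\nu$ is a point of indeterminacy of $\phi_\nu$.
\item[2.] If $D$ contains a point $\zeta^{**}$ over $z(\zeta^*)-P(a)+P(b)$, then $y_\nu$ is a limit of isolated fixed points of branches of $\phi_\nu$.
\item[3.] The germ $\phi_\nu$ is differentially transcendental.
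\end{itemize}
\end{theorem}

The proof occupies the rest of this section.

\subsection{A finite system of contractions}

Choose $r<r_1<r_2<r_3<1$ such that $D_r$ contains $\zeta^*$ and the loops $\alpha_j$. In case 2, note that $\zeta^{**}\notin B$, since $z(\zeta^*)\neq P(a)$. We then require $D_r$ to contain also a path from $o$ to $\zeta^{**}$ avoiding $B$.

Take a small $\lambda>0$ and put $T=\log(1/\lambda)$. Cover $\overline D_r$ by open disks of radius $\lambda r/2$ with distinct centers $\xi_1,\dots,\xi_M\in\overline D_r$. Define
$$V_k=\frac{\xi_k}{1-\lambda}-\xi\quad(k\le M),\qquad V_{M+1}=-\xi+\frac{\xi^2}2,\qquad V_{M+2}=-\xi+\frac{\xi^3}2 .$$
For $k\le M$ we have $e^{TV_k}(\xi)=\xi_k+\lambda\xi$. The last two flows, at time $T$, map $D$ into $\overline D_{\sqrt\lambda}$. So if $\lambda$ is small, all these fields point inward on the circles $|\xi|=\rho$ with $r_1\le\rho<1$, and each $e^{TV_k}$ maps $\overline D_{r_3}$ into $D_{r_1}$ with derivative at most $1/4$.

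Approximate each $V_k$ by an attainable field on a disk slightly larger than $\overline D_{r_3}$, and apply Lemma \ref{flow}. For all large $\nu$ we obtain words $G_k$, as close as we wish to $e^{TV_k}$ on $\overline D_{r_3}$, with the following properties.
\begin{itemize}
\item[(i)] Each subword of $G_k$ is defined on $\overline D_{r_3}$ and maps $\overline D_{r_1}$ into $D_{r_2}$.
\item[(ii)] We have $G_k(\overline D_{r_2})\subset D_{r_1}$, and $0<|G_k'|\le1/2$ on $\overline D_{r_2}$.
\item[(iii)] We have $\overline D_r\subset\bigcup_k G_k(\overline D_r)$.
\end{itemize}
Here (ii) uses Cauchy's estimate, and (iii) uses Rouch\'e's theorem.

By (ii), $G_k$ has a unique fixed point $c_k\in D_{r_2}$, with multiplier $\mu_k$. Let $\psi_k$ be its Koenigs function on $D_{r_2}$, so that $\psi_k\circ G_k=\mu_k\psi_k$. Its derivative does not vanish, because $G_k'$ does not. The field $X_k=(\psi_k/\psi_k')\partial_\xi$ is holomorphic and invariant under $G_k$. The Koenigs function depends continuously on the mapping, and for $e^{TV_k}$ this field equals $-V_k$. So we may also assume:
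\begin{itemize}
\item[(iv)] The fields $X_k$ have no common zero and span a space of dimension at least $4$.
\end{itemize}

From now on $\nu$ is fixed and large. Let $H=G_{k_1}\circ\dots\circ G_{k_N}$. An initial subword of $H$ has the form $G_{k_1}\circ\dots\circ G_{k_l}\circ U$, where $U$ is a subword of $G_{k_{l+1}}$. By (i) and (ii), it is defined on $D_r$ and maps $D_r$ into $G_{k_1}\circ\dots\circ G_{k_l}(D_{r_2})$. Lemma \ref{word}, with $A=D_r$, shows that {\it every such $H\circ S$ is a branch of $\Psi$}.

\subsection{Points of indeterminacy}

Let $\xi^*\in D_r$ be the point over $z_\nu$ close to $\zeta^*$. Using (iii) repeatedly, we choose $k_1,k_2,\dots$ such that
$$\xi^*\in H_N(\overline D_r)\quad\mbox{for all }N,\qquad H_N=G_{k_1}\circ\dots\circ G_{k_N}.$$
By (ii), the diameter of $H_N(\overline D_{r_2})$ is at most $2^{1-N}$.

Let $w$ go from $\infty$ to $z(o)$ and then follow the projections of the paths $\alpha_{G_{k_1}},\alpha_{G_{k_2}},\dots$. The germ $\Psi$ continues along this infinite path, with nonvanishing derivative. During the $(N+1)$-st block its lifted values lie in $H_N(D_{r_2})$. They describe the image under $H_N$ of one of finitely many fixed curves, and this image has length $O(2^{-N})$.

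Consequently $z=\Psi(w)$ tends to $z_\nu$, and $y(a_\nu)=1/(z-P_\nu(a_\nu))$ describes a path of finite length from $0$ to $y_\nu$. The inverses of the germs of $\Psi$ continue $\phi_\nu$ along this path. The value of the continuation is $1/(w-P_\nu(b_\nu))$. It is bounded, since the loops $\alpha_j$ avoid $B$. It has no limit, since $w$ runs through these loops infinitely often. This proves assertion 1.

\subsection{Fixed points}

Continue $H_N\circ S$ along the chosen path from $o$ to $\zeta^{**}$. We get branches $\Psi_N$ of $\Psi$ on a disk around $z(\zeta^{**})$, which is independent of $N$ and $\nu$. As $N\to\infty$, they converge uniformly to the constant $z_\nu$. The condition $y(a_\nu)=y(b_\nu)$ reads
$$w=\Psi_N(w)-P_\nu(a_\nu)+P_\nu(b_\nu).$$
The right side converges to a constant lying inside the disk. By Rouch\'e's theorem the equation has a simple root for large $N$, and the corresponding values $y(a_\nu)$ tend to $y_\nu$. This proves assertion 2.

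\subsection{Differential transcendence}

Suppose that $\phi_\nu$ satisfies an algebraic differential equation. Then the field generated by $w,\Psi,\Psi',\dots$ has finite transcendence degree over $\C$. Hence $F(\Psi,\Psi',\dots,\Psi^{(m)})=0$ for some $m\ge1$ and some nonzero polynomial $F$. All branches of $\Psi$ satisfy the same relation.

Let $J\simeq D_{r_2}\times\C^m$ be the space of $m$-jets at $o$ of mappings into $D_{r_2}$. The mappings $G_k$ and the holomorphic vector fields on $D_{r_2}$ act on $J$ by composition on the left. Let $Y$ be the smallest closed analytic subset of $J$ containing the jets of all the branches $G_{k_1}\circ\dots\circ G_{k_N}\circ S$. The relation $F=0$ gives $Y\ne J$, and minimality gives $G_k(Y)\subset Y$.

Let $Y_0$ be an irreducible component of $Y$ of maximal dimension. By minimality, $Y_0$ contains the jet of one of these branches. So invertible jets are dense in $Y_0$.

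We claim that each $X_k$ is tangent to $Y_0$. Under iteration of $G_k$, every point of $J$ tends to the constant jet $\tilde c_k$ with value $c_k$. Near $\tilde c_k$, in the coordinates induced by $\psi_k$, the mapping $G_k$ is multiplication by $\mu_k$ and $X_k$ is the Euler field. The ideal of the germ of $Y$ at $\tilde c_k$ is stable under $f(\cdot)\mapsto f(\mu_k\,\cdot)$. As the powers of $\mu_k$ are distinct, this ideal contains the homogeneous components of its elements. Therefore the flow of $X_k$ preserves $Y$ near $\tilde c_k$.

Now a high iterate of $G_k$ maps a small smooth piece of $Y_0$ biholomorphically onto a submanifold of $Y$ of maximal dimension, close to $\tilde c_k$. The field $X_k$ is tangent to this submanifold and is invariant under $G_k$. The claim follows.

The Lie algebra generated by the $X_k$ is thus tangent to $Y_0$. By (iv) and Lemma \ref{wronsk}, it contains $m+1$ fields independent over $\C$. Their Wronskian of order $m+1$ has isolated zeroes. The projection of $Y_0$ to $D_{r_2}$ is nonconstant, since the $X_k$ have no common zero. Hence $Y_0$ has a smooth point which is an invertible jet and whose projection is not a zero of this Wronskian. At that point the $m+1$ fields span the tangent space of $J$. This contradicts $\dim Y_0\le m$ and completes the proof of Theorem \ref{main}. \bs

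\section{Analysis of the model at infinity}

In this section we prove Theorem \ref{long}. Put $n=d+1\ge3$, and let $A$ be the leading coefficient of a primitive $P$ of $p$. The assumption on the zeroes means that $q=cp+h$, where $c\ne0$ and $h$ has degree exactly $n-2$.

Replace $x$ by $bx$ and $y$ by $y/(Ab^n)$. The equation takes the form (\ref{seq}), with endpoints $a/b$ and $1$, and with
$$\e=\frac c{Ab^n},\qquad P_b(x)=\frac{P(bx)}{Ab^n},\qquad q_b(x)=P_b'(x)+\frac\beta b\,x^{n-2}+O(b^{-2}).$$
Here $\beta\ne0$ is a constant. As $b\to\infty$ we have $P_b\to x^n$ and $a/b\to0$. Thus $\Omega=\C\setminus\{0\}$, and the limiting data satisfy (B). On $\U$ the roots are $x_j=\omega^j\sigma$, where $\sigma=z^{1/n}$ and $\omega=e^{2\pi i/n}$.

\begin{proposition}\label{dense1}
Let $b\to\infty$ along a sequence for which $b/|b|$ converges. Let $\sigma$ be injective on $D$. Then the attainable fields are dense on $D$.
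\end{proposition}

\pr Formula (\ref{g}) gives
$$z\circ g_j^{\pm1}=z\pm2\pi i\e\Big(1+\frac{\beta\,\omega^{-j}}{nb\,\sigma}\Big)+O(\e b^{-2}).$$
Taking a single letter and $t=|\e|$, we see that some nonzero constant multiple of $\partial_z$ is attainable. Next,
$$z\circ g_j\circ g_k^{-1}=z+\frac{2\pi i\beta\e}{nb}\,\frac{\omega^{-j}-\omega^{-k}}{\sigma}+O(\e b^{-2}).$$
Since $n\ge3$, the differences $\omega^{-j}-\omega^{-k}$ span $\C$ over the reals. Taking $t=|\e/b|$ and using Lemma \ref{lie}, we find that all complex multiples of $\sigma^{-1}\partial_z$ are attainable.

Put $e_k=\sigma^{1-k}\partial_\sigma$. Then $[e_k,e_l]=(k-l)e_{k+l}$, while $\partial_z=e_n/n$ and $\sigma^{-1}\partial_z=e_{n+1}/n$. By Lemma \ref{lie}, all complex multiples of $e_{2n+1}$ are attainable. Further brackets give all complex multiples of $e_k$ for
$$k=2n+1+un+v(n+1),\qquad u,v\ge0,$$
and hence for all $k$ from some $k_0$ on. So every field $F(1/\sigma)e_{k_0}$, with $F$ a polynomial, is attainable. The field $e_{k_0}$ has no zeroes, and $1/\sigma$ is univalent on the simply connected domain $D$. Runge's theorem gives the density. \bs

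\noindent{\bf Proof of Theorem \ref{long}:} Suppose the theorem fails. Then there are a sequence of values $b\to\infty$ and points $y_\nu\in AK$ which are not points of indeterminacy for the rescaled equations. Passing to a subsequence, we may assume that $b/|b|$ converges and that $y_\nu\to y^*\ne0$.

Choose a simply connected domain, relatively compact in the punctured $\sigma$-plane, which contains the $n$-th roots of unity and an $n$-th root of $1/y^*$. Let $D$ be a lift of it to $\U$. It contains points of $B$ of all types. Proposition \ref{dense1} and Theorem \ref{main} now give a contradiction. \bs

\noindent{\bf Remark.} If $-1\notin AK$, we can also include in $D$ a point over $1/y^*+1$. The same argument then gives the statement on fixed points made in the Introduction. By assertion 3 of Theorem \ref{main}, the germ $\phi$ is differentially transcendental for all large $b$.

\section{The equation $y'=p(x)y^2+\e q(x)y^3$}

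We now assume (A) and (B). Let $L=\C(x_1,\dots,x_n)$ be the splitting field of $P(x)-z$ over $\C(z)$, with Galois group $\Gamma$. Let $C$ be its compact Riemann surface, and let $C^\circ$ be the part of $C$ over $\Omega$. Then $\U$ covers $C^\circ$. Consider the meromorphic vector fields
$$v_j=f_j\,\partial_z,\qquad f_j=\frac{q(x_j)}{p(x_j)},\qquad j=1,\dots,n .$$
They are holomorphic on $C^\circ$ and are permuted transitively by $\Gamma$. Let $\g$ be the {\it real} Lie algebra generated by the fields $ie^{i\theta}v_j$. If $\arg\e_\nu\to\theta$, then all elements of $\g$ are attainable, by (\ref{g}) and Lemma \ref{lie}.

\subsection{The Lie algebra $\g$}

We first describe the zeroes of $v_1$. At a point over $z=\infty$, all the $v_j$ have the same order. At a point with finite $z$, the field $v_1$ vanishes exactly when $x_1$ is a zero $s$ of $q$. By (A), $x_1$ is then a local coordinate, and $v_1=(q/p^2)(x_1)\,\partial_{x_1}$ has a simple zero with eigenvalue $\kappa_s$. Also by (A), the fields $v_2,\dots,v_n$ are regular and nonzero there. It follows that the $f_j$ are pairwise distinct, and that $\g$ has no common zero on $C^\circ$.

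Put
$$R=\{F\in L:\ F\g\subset\g\}.$$
This is a real algebra, and its elements are holomorphic on $C^\circ$. It is stable under $\Gamma$. It is also stable under differentiation by any $u\in\g$, because
\begin{equation}\label{der}
u(F)\,v=[u,Fv]-F[u,v].
\end{equation}
Let $M_0$ be the field of fractions of $R$, and put $M=M_0(i)$.

\begin{lemma}\label{field}
We have $M=L$.
\end{lemma}

\pr The operator ${\rm ad}\,v_1$ on the complex span of $\g$ has the eigenvalue $0$. On the quotient by the fields vanishing at a point where $x_1=s$, it acts as $-\kappa_s$. There are at least three distinct nonzero numbers $\kappa_s$, so the span has dimension at least $4$. By Lemma \ref{wronsk}, $M\ne\C$.

Thus $M$ is the function field of a curve $C'$, and we have a $\Gamma$-equivariant mapping $\pi:C\to C'$. Each $v_j$ preserves $M$, so it is the pull-back of a vector field on $C'$. By L\"uroth's theorem, $M^\Gamma=M\cap\C(z)=\C(\chi)$ for a nonconstant rational function $\chi(z)$. The fibers of $\chi$ on $C'$ are the orbits of $\Gamma$.

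Let $s$ be a zero of $q$, and suppose that $\chi(z')=\chi(P(s))$. We show that $z'=P(s)$. Take $\zeta\in C$ with $x_1(\zeta)=s$. There is a point $\zeta'$ over $z'$ with $\pi(\zeta')=\pi(\zeta)$.

At a point of ramification index $e$, pull-back multiplies the number ${\rm ord}\,v-1$ by $e$. As ${\rm ord}_\zeta v_2=0$, the mapping $\pi$ is unramified at $\zeta$. If $e$ is its index at $\zeta'$, then
$${\rm ord}_{\zeta'}v_1=1,\qquad {\rm ord}_{\zeta'}v_2=1-e .$$
These orders differ, so $z'\ne\infty$. Therefore $x_1(\zeta')$ is a zero $s'$ of $q$, and $e=1$. The eigenvalues of $v_1$ at $\zeta$ and $\zeta'$ are then equal. By (A), $s'=s$, and so $z'=P(s)$.

Thus $\chi$ is totally ramified at three or more points. The Riemann--Hurwitz formula gives $\deg\chi=1$, that is, $z\in M$. Then $f_j=v_j(z)\in M$. As the $f_j$ are pairwise distinct, no nontrivial element of $\Gamma$ fixes all of them. Hence $M=L$. \bs

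\begin{lemma}\label{real}
If $\theta$ is not exceptional, then $i\in M_0$.
\end{lemma}

\pr Otherwise $L=M_0\oplus iM_0$. Conjugation over $M_0$ is then an antilinear automorphism of $L$, commuting with all the derivations in $\g$. It defines an antiholomorphic involution of $C$ which preserves each field $ie^{i\theta}v_j$. This involution permutes the points at which $v_1$ vanishes and $v_2$ does not, and it conjugates the eigenvalues of $ie^{i\theta}v_1$. So the set $\{ie^{i\theta}\kappa_s\}$ is invariant under complex conjugation. This means that $\theta$ is exceptional. \bs

\begin{proposition}\label{dense2}
Let $\theta$ be non-exceptional, and let $D$ be a simply connected domain, relatively compact in $C^\circ$. Then $\g$ is dense among the holomorphic vector fields on $D$.
\end{proposition}

\pr By Lemma \ref{real}, there is a nonzero $F_1\in R$ with $iF_1\in R$. Then $F_1(R+iR)\subset R$.

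By Lemma \ref{field}, the complex algebra $R+iR$ contains a finitely generated subalgebra $R_0$ whose field of fractions is $L$. Let $Z$ be the set of poles of its generators. This set is finite, nonempty and disjoint from $C^\circ$. The integral closure $\widetilde R_0$ of $R_0$ consists of all meromorphic functions on $C$ with poles only in $Z$. It is a finite $R_0$-module, so $F_0\widetilde R_0\subset R_0$ for some nonzero $F_0\in R_0$. Consequently
$$\widetilde R_0\,u\subset\g,\qquad u=F_0F_1\,ie^{i\theta}v_1\ne0 .$$
By Runge's theorem on $C$, the algebra $\widetilde R_0$ is dense in the algebra ${\cal O}(D)$ of holomorphic functions. Hence the closure $\overline\g$ contains ${\cal O}(D)\,u$.

It remains to remove the zeroes of $u$. The fields $V$ with ${\cal O}(D)V\subset\overline\g$ form an ${\cal O}(D)$-module. By (\ref{der}), this module is stable under brackets with $\g$. The field $u$ has finitely many zeroes in $D$. At each of them, a bracket with an element of $\g$ that does not vanish there lowers the order of vanishing by one. Repeating this, we obtain finitely many fields in the module which have no common zero in $D$. Such fields generate all holomorphic vector fields over ${\cal O}(D)$. \bs

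\subsection{Proofs of Theorems \ref{small} and \ref{trans}}

\noindent{\bf Proof of Theorem \ref{small}:} Suppose the theorem fails. Then there is a sequence (\ref{seq}), converging to the given data, with $\e_\nu\to0$ and $\arg\e_\nu\to\theta$. There are also points $y_\nu\in K$ which are not points of indeterminacy of $\phi_\nu$. We may assume that $y_\nu\to y^*\in K$. Then $z^*=P(a)+1/y^*$ belongs to $\Omega$.

Choose in $C^\circ$ a point over $z^*$ and, for each $j$, a point at which $x_j=b$. These finitely many points lie in a relatively compact simply connected domain of $C^\circ$. Let $D$ be a lift of it to $\U$. By Proposition \ref{dense2}, the attainable fields are dense on $D$. Theorem \ref{main} gives a contradiction. \bs

\noindent{\bf Remark.} If $P(b)+1/y\in\Omega$ for all $y\in K$, we can also include in $D$ a point over $P(b)+1/y^*$. This gives the statement on fixed points. By assertion 3 of Theorem \ref{main}, the germ $\phi$ is differentially transcendental for small $\e\neq0$ in any non-exceptional direction.
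\medskip

\noindent{\bf Proof of Theorem \ref{trans}:} The Taylor coefficients of $\phi$ are polynomials, with rational coefficients, in $a$, $b$ and the coefficients of the equation. Fix $m$ and $k$. The germ $\phi$ satisfies an algebraic differential equation of order at most $m$ and degree at most $k$ exactly when the monomials of degree at most $k$ in $y,\phi,\dots,\phi^{(m)}$ are linearly dependent. This is the vanishing of all maximal minors of the matrix of their Taylor coefficients. So it defines an algebraic subset $E_{m,k}$ of the parameter space, defined over $\mathbb Q$.

By the Remarks in Sections 5 and 6, each of the one-parameter families in cases 1 and 2 contains an equation whose Poincar\'e mapping is differentially transcendental. Hence each such family meets every $E_{m,k}$ in a finite set. This proves cases 1 and 2.

After an affine change of $x$, we obtain such equations on $[0,1]$, with $(\deg p,\deg q)$ equal to $(2,2)$ and to $(1,3)$. Each space in case 3 contains one of them, so every $E_{m,k}$ meets that space in a proper subvariety. \bs

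\end{document}
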